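\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{A short proof of the classification of Dupin hypersurfaces with constant M\"obius or Laguerre curvatures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short and self-contained proof of the theorem of Li, Qing and Wang on Dupin hypersurfaces with at least three distinct principal curvatures and constant M\"obius curvatures: up to M\"obius transformations, they are locally isoparametric hypersurfaces of the sphere or cones over isoparametric hypersurfaces. The long case analysis of the original proof is replaced by an argument about three vertices of a convex polygon, carried out at a single point. We also prove their classification for constant Laguerre curvatures directly.
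\end{abstract}

\section{Introduction}

Let $f:M^n\to\R^{n+1}$ be a connected, oriented, immersed hypersurface with principal curvatures $\lambda_1\le\cdots\le\lambda_n$. It is called Dupin if each principal curvature is constant along its curvature surfaces, and isoparametric if the principal curvatures are constant on all of $M^n$. The same terms apply in $\Sp^{n+1}$. Since the Dupin condition is invariant under Lie sphere transformations, the isoparametric hypersurfaces of spheres produce many Dupin hypersurfaces. Pinkall \cite{Pi} obtained many more by forming cylinders, cones, tubes and hypersurfaces of revolution.

It is natural to ask which invariants single out the isoparametric examples. Cecil, Chi and Jensen \cite{CCJ} formulated conjectures in terms of the Lie curvatures, the cross-ratios of four principal curvatures; see \cite{Ce2} for a survey and \cite{Lie} for recent work under that hypothesis. In M\"obius geometry the corresponding invariants are the M\"obius curvatures
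$$\mathbb{M}_{ijk}=\frac{\lambda_i-\lambda_j}{\lambda_i-\lambda_k},\qquad \lambda_i\neq\lambda_k.$$
Rodrigues and Tenenblat \cite{RT} identified the Dupin hypersurfaces with constant M\"obius curvatures as the M\"obius isoparametric hypersurfaces. These had been classified in low dimensions and for few principal curvatures (cf.\ \cite{HL,HZ,LLWZ}). The general classification is the first main theorem of Li, Qing and Wang.

\begin{Theorem}[\cite{LQW}]\label{th1}
Suppose that $f:M^n\to\R^{n+1}$ is a Dupin hypersurface with $r\ge3$ distinct principal curvatures and constant M\"obius curvatures. Then, up to a M\"obius transformation, $f$ is locally one of the following:\\
(1) the stereographic image of an isoparametric hypersurface of $\Sp^{n+1}$;\\
(2) the cone over an isoparametric hypersurface of $\Sp^{k+1}\subset\R^{k+2}\subset\R^{n+1}$, where $1\le k\le n-1$.
\end{Theorem}

\begin{Corollary}[\cite{LQW}]\label{cor1}
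Under the same assumptions $r\le7$. If $M^n$ is compact, then $f$ is M\"obius equivalent to an isoparametric hypersurface of $\Sp^{n+1}$.
\end{Corollary}

When no principal curvature vanishes, the radii $R_i=1/\lambda_i$ define the Laguerre curvatures
$$\Upsilon_{ijk}=\frac{R_i-R_j}{R_i-R_k},\qquad R_i\neq R_k.$$
The second main theorem of \cite{LQW} refers to an explicit family, recalled in Section \ref{sec:example}. We refer to \cite{CT} for the history of that family and for later work.

\begin{Theorem}[\cite{LQW}]\label{th2}
A Dupin hypersurface of $\R^{n+1}$ with $r\ge3$ distinct principal curvatures, none of them zero, has constant Laguerre curvatures if and only if it is Laguerre equivalent to an open part of a flat Laguerre isoparametric hypersurface.
\end{Theorem}

Our purpose is to give simpler proofs of these theorems. We keep the setting of \cite{LQW}. The hypersurface carries two commuting Codazzi tensors $A$ and $B$, their joint eigenvalues are regarded as points of a plane, and a Cartan identity holds along each non-vertical line. In \cite{LQW} (we compare with the arXiv version) the eigenvalues of $A$ are first shown to be constant, and a second Cartan identity is developed inside each eigenspace of $B$. Three cases are then treated by comparing slopes, one of them by induction. The proofs are finished by quoting classification theorems from \cite{LW} and \cite{LLW}. We replace these steps by three observations and a direct integration.
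\begin{itemize}
\item Summed against a suitable test function, the Cartan identity on a line becomes a sum of squares.
\item Apart from one easy case, the convex hull of the points cannot have three vertices, because this would contradict the Cauchy--Schwarz inequality.
\item This reasoning takes place at one point of $M^n$ and leaves only finitely many possibilities. The constancy of the eigenvalues of $A$ is therefore a consequence, and is not needed beforehand.
\end{itemize}
No classification result is used in the proofs of the two theorems. We rely only on the standard models of M\"obius and Laguerre geometry \cite{Ce1} and on the basic equations of submanifold theory.

The argument has a counterpart in the theory of isoparametric submanifolds \cite{Te,Wu}. Once the eigenvalues of $A$ are known to be constant, the light cone lift of $f$ is an isoparametric submanifold of Lorentz space, and the points above are its curvature normals. The alternative in Theorem \ref{th1} is then of the type found in Wu's decomposition theorem \cite{Wu}. Our easy case corresponds to the known fact that a curvature normal which is not spacelike is orthogonal to all the others (cf.\ \cite[Proposition 2.4]{CO}). The vertices of the convex hull play the part of simple roots. That theory guided the proof, but none of its results is used.

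The paper is organized as follows. In Section \ref{sec:mob} we derive the structure equations. In Section \ref{sec:cone} we show that a certain relation between $A$ and $B$ leads to the two models. In Section \ref{sec:main} we establish that relation and prove Theorem \ref{th1}. Sections \ref{sec:lag} and \ref{sec:lagproof} treat Theorem \ref{th2}. Appendix \ref{app} contains the proofs of the known tensor identities that we use.

\section{M\"obius invariants of hypersurfaces in $\R^{n+1}$}\label{sec:mob}

In this section we construct the moving frame of Wang \cite{Wa}, with a normalization suited to our hypothesis. Let $\R^{n+3}_1$ have signature $(-,+,\dots,+)$, and map $\R^{n+1}$ into its future light cone by
$$\Phi(x)=\Big(\frac{1+|x|^2}{2},\frac{1-|x|^2}{2},x\Big).$$
The M\"obius transformations are given by the action of $\mathrm{O}^+(n+2,1)$ on the rays of this cone.

Let $f$ be as in Theorem \ref{th1}, with unit normal $\nu$ and shape operator $S$. Put
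$$F=\Phi\circ f,\qquad G=(f\cdot\nu,-f\cdot\nu,\nu).$$
Then $\la dF,dF\ra=df\cdot df$, the unit vector $G$ is orthogonal to $F$ and to $dF$, and $dG=-dF\circ S$.

Set $h=\lambda_1$ and $\rho=\lambda_n-\lambda_1>0$. By hypothesis the numbers $b_i=(\lambda_i-h)/\rho$ are constant. Hence the multiplicities are constant, the $\lambda_i$ are smooth, and the principal distributions are smooth and integrable. The Dupin condition says that $X(\lambda_i)=0$ whenever $SX=\lambda_iX$. Define
$$B=\rho^{-1}(S-hI),\qquad Y=\rho F,\qquad \xi=G+hF.$$
The tensor $B$ has the constant eigenvalues $b_1\le\cdots\le b_n$. The map $Y$ is a spacelike immersion with metric $g=\rho^2\,df\cdot df$, and $Y,\xi$ are normal to it. If $SX=\lambda_iX$, then
$$X(\xi+b_iY)=X(G+\lambda_iF)=X(\lambda_i)F=0.$$
Therefore
\begin{equation}\label{dxi}
d\xi=-dY\circ B .
\end{equation}
This is the vanishing of the M\"obius form observed in \cite{RT}. Complete $Y,\xi$ to a normal frame by the null vector $N$ with $\la N,Y\ra=1$ and $\la N,\xi\ra=0$. Let $\nabla$ be the Levi-Civita connection of $g$. Recall that a self-adjoint tensor $T$ is Codazzi if $(\nabla_XT)Z=(\nabla_ZT)X$.

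\begin{Lemma}\label{structure}
We have $dN=dY\circ A$ for a tensor $A$, and the second fundamental form of $Y$ is
\begin{equation}\label{sigma}
\sigma(X,Z)=-g(AX,Z)Y-g(X,Z)N+g(BX,Z)\xi .
\end{equation}
Moreover $A$ and $B$ are commuting Codazzi tensors. If $E_1,\dots,E_n$ is an orthonormal basis at a point with $AE_i=a_iE_i$ and $BE_i=b_iE_i$, then for $i\ne j$ the sectional curvature of $E_i\wedge E_j$ is
\begin{equation}\label{gauss}
K_{ij}=a_i+a_j+b_ib_j .
\end{equation}
\end{Lemma}

\begin{proof}
The form $dN$ is orthogonal to $N$ and $Y$, and by \eqref{dxi} also to $\xi$. So it is tangential, which defines $A$. Taking the inner products of $\sigma$ with $Y$, $N$ and $\xi$ gives \eqref{sigma} and shows that $A$ and $B$ are self-adjoint. For $T=A$ or $T=B$ the form $dY\circ T$ is exact, so
$$0=dY\big((\nabla_XT)Z-(\nabla_ZT)X\big)+\sigma(X,TZ)-\sigma(Z,TX).$$
The tangential part is the Codazzi equation. For $T=B$, the coefficient of $Y$ gives $AB=BA$. Finally, \eqref{gauss} is the Gauss equation.
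\end{proof}

\section{Cones over isoparametric hypersurfaces}\label{sec:cone}

The cone in $\R^{n+1}$ over a hypersurface $u:M^k\to\Sp^{k+1}$, $1\le k\le n-1$, is
$$(t,y,p)\mapsto(y,tu(p)),\qquad (t,y,p)\in\R^+\times\R^{n-k-1}\times M^k .$$
The following criterion recognizes both models of Theorem \ref{th1} at once. Its two cases correspond to the criteria in \cite{LW} and \cite[Section 3]{LQW}, and the splitting of $Y$ in the proof is the one used in the latter.

\begin{Theorem}\label{integrate}
Let $f$ be as in Section \ref{sec:mob}. Suppose that there are constants $\alpha,\beta$ and a field of orthogonal projections $P\ne I$ such that
\begin{equation}\label{relation}
c:=2\beta-\alpha^2>0,\qquad A=\alpha B+\beta I-cP,\qquad BP=-\alpha P .
\end{equation}
Then alternative (1) of Theorem \ref{th1} holds if $P=0$, and alternative (2) holds otherwise.
\end{Theorem}

\begin{proof}
Let $m$ be the rank of $P$ and $k=n-m$. Put
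$$V=\frac1c(\beta Y-N-\alpha\xi),\qquad U=Y-V,\qquad \zeta=\xi-\alpha Y .$$
These normal vectors are mutually orthogonal, with $\la V,V\ra=-1/c$, $\la U,U\ra=1/c$ and $\la\zeta,\zeta\ra=1$. Also $V$ is future pointing, since $\la V,Y\ra<0$. By \eqref{relation},
\begin{equation}\label{dUV}
dV=dY\circ P,\qquad dU=dY\circ(I-P),\qquad d\zeta=-dU\circ(B+\alpha I).
\end{equation}

By \eqref{relation}, $P$ is a Codazzi tensor. Its eigenvalues are constant and at most two in number, so it is parallel by Lemma \ref{A1}. For a section $Z$ of $\im P$ we have $BZ=-\alpha Z$ and $AZ=-\beta Z$. Thus \eqref{sigma} gives
$$X\big(dY(Z)\big)=dY(\nabla_XZ)+c\,g(X,Z)V .$$
Together with \eqref{dUV}, this shows that the Lorentzian subspace $W=\R V\oplus dY(\im P)$ is constant. After a M\"obius transformation, $W$ is the first factor of $\R^{n+3}_1=\R^{m+1}_1\times\R^{k+2}$. The vectors $U$ and $\zeta$ lie in the second factor.

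By \eqref{dUV}, the map $\sqrt c\,U:M^n\to\Sp^{k+1}$ has constant rank $k$. Locally it is therefore $u\circ\pi$, for a submersion $\pi:M^n\to M^k$ and an immersion $u:M^k\to\Sp^{k+1}$. Again by \eqref{dUV}, $\zeta$ descends to a unit normal of $u$, and the principal curvatures of $u$ are the eigenvalues of $(B+\alpha I)/\sqrt c$ on $\ker P$. These are constant, so $u$ is isoparametric.

If $m=0$, then $\sqrt c\,Y=(1,u)$, which says that $f$ is the stereographic image of $u$. If $m\ge1$, then $(\sqrt c\,V,\pi)$ is a local diffeomorphism into $\Hy^m\times M^k$ by \eqref{dUV}. In the half-space coordinates $(t,y)\in\R^+\times\R^{m-1}$ of $\Hy^m$,
$$\sqrt c\,Y=\Big(\frac{1+t^2+|y|^2}{2t},\frac{1-t^2-|y|^2}{2t},\frac yt,\,u\Big)=\frac1t\,\Phi(y,tu).$$
Hence $f$ is the cone over $u$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:main}

In view of Lemma \ref{structure} and Theorem \ref{integrate}, it remains to prove the following intrinsic statement.

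\begin{Theorem}\label{key}
Let $A$ and $B$ be commuting Codazzi tensors on a connected Riemannian manifold whose curvature satisfies \eqref{gauss}. Suppose that the eigenvalues of $B$ are constant and that at least three of them are distinct. Then \eqref{relation} holds for some constants $\alpha,\beta$ and a field of orthogonal projections $P\neq I$.
\end{Theorem}

\subsection{Joint eigenvalues on a line}

Fix a point of the manifold and a common orthonormal eigenbasis there, with $b_1\le\cdots\le b_n$. Consider the points $p_i=(b_i,a_i)$ of the $(b,a)$-plane, and let $\Sigma$ be the set they form. Define $K_{ij}$ by \eqref{gauss} for all $i,j$, and put $q_i=K_{ii}$. Then
\begin{equation}\label{cosine}
(b_i-b_j)^2=q_i+q_j-2K_{ij}.
\end{equation}
We need the following facts, which are proved in Appendix \ref{app}. If $b_i\neq b_j$, then
\begin{equation}\label{curv}
K_{ij}=\sum_k\frac{2B_{ij,k}^2}{(b_k-b_i)(b_k-b_j)},
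\end{equation}
where $p_k$ runs over the points on the line $p_ip_j$ other than $p_i$ and $p_j$. For every non-vertical line $\ell$ and every $p_i\in\ell$ we have the Cartan identity
\begin{equation}\label{cartan}
\sum_{j:\ p_j\in\ell,\ b_j\ne b_i}\frac{K_{ij}}{b_j-b_i}=0 .
\end{equation}
Multiply \eqref{cartan} by $\psi(b_i)$, where $\psi$ is any function, then sum over $i$ and symmetrize. This gives
\begin{equation}\label{weak}
\sum_{p_i,p_j\in\ell,\ b_i\ne b_j}K_{ij}\,\frac{\psi(b_i)-\psi(b_j)}{b_i-b_j}=0 .
\end{equation}

For the line $\ell:\ a=\alpha b+\beta$ we write $c(\ell)=2\beta-\alpha^2$ and $z_i=b_i+\alpha$. Then
\begin{equation}\label{online}
K_{ij}=z_iz_j+c(\ell)\qquad\text{for }p_i,p_j\in\ell .
\end{equation}

\begin{Lemma}\label{line}
If $c(\ell)\le0$, then $K_{ij}=0$ for any two distinct points $p_i,p_j\in\ell$, and $\ell$ contains at most two points of $\Sigma$.
\end{Lemma}

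\begin{proof}
Write $c=c(\ell)$. In \eqref{weak} take $\psi(b_i)=z_i/(z_i^2-c)$, read as $0$ if $z_i=c=0$. If $c=0$ and $z_iz_j=0$, then $K_{ij}=0$ by \eqref{online}. Every other term of \eqref{weak} equals
$$-\frac{K_{ij}^2}{(z_i^2-c)(z_j^2-c)},$$
and these denominators are positive. So all the $K_{ij}$ in the sum vanish. Three distinct points on $\ell$ would give $z_iz_j=z_iz_k=z_jz_k$, which is impossible for three distinct numbers.
\end{proof}

The last assertion of the lemma is also obtained in \cite[Section 4.2]{LQW}, by a different argument.

\subsection{The convex hull}

\begin{Proposition}\label{plane}
There is a line $\ell:\ a=\alpha b+\beta$ with $c(\ell)>0$ which contains at least two points of $\Sigma$ and satisfies $\Sigma\subset\ell\cup\{(-\alpha,-\beta)\}$.
\end{Proposition}

\begin{proof}
\emph{Case 1: $q_s\le0$ for some $s$.} If $b_j\ne b_s$, the line $p_sp_j$ has $c\le q_s\le0$ by \eqref{online}. So $K_{sj}=0$ by Lemma \ref{line}. This means that $p_j$ lies on the line
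$$\ell:\ a=-b_sb-a_s,$$
for which $(-\alpha,-\beta)=p_s$ and $c(\ell)=-q_s$. As $B$ has at least three distinct eigenvalues, there are at least two such points $p_j$. If $q_s=0$, then $p_s$ would be a third point on $\ell$, contrary to Lemma \ref{line}. Hence $c(\ell)>0$.

We have shown that $\Sigma$ lies in the union of $\ell$ and the vertical line $b=b_s$. Let $p_k\notin\ell$, so that $b_k=b_s$, and choose $j$ with $b_j\ne b_s$. The line $p_jp_k$ meets that union only in $p_j$ and $p_k$. So \eqref{curv} gives $K_{kj}=0=K_{sj}$, that is, $p_k=p_s$.

\emph{Case 2: all $q_i>0$.} We show that $\Sigma$ is collinear. Its line is then non-vertical and contains at least three points, so it has $c>0$ by Lemma \ref{line}.

Adding \eqref{cartan} over all non-vertical lines through $p_i$, we get
$$\sum_{j:\ b_j\ne b_i}\frac{a_i+a_j+b_ib_j}{b_j-b_i}=0 .$$
When $b_i=b_1$ or $b_i=b_n$, all denominators have the same sign, and the equation determines $a_i$. Thus $p_1$ is the only leftmost point of $\Sigma$ and $p_n$ the only rightmost one. In particular both are vertices of the convex hull of $\Sigma$.

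Suppose that $\Sigma$ is not collinear. Then the hull has a third vertex $p_k$, and $b_1<b_k<b_n$. Any other point of $\Sigma$ on the line through two vertices lies between them, so \eqref{curv} gives $K_{1k}\le0$ and $K_{kn}\le0$. By \eqref{cosine},
$$b_k-b_1>\sqrt{q_1},\qquad b_n-b_k>\sqrt{q_n}.$$
Adding these inequalities and using \eqref{cosine} again, we find
$$K_{1n}<-\sqrt{q_1q_n}.$$
In particular $K_{1n}\ne0$, so the line $p_1p_n$ has $c>0$ by Lemma \ref{line}. But then, by \eqref{online}, $K_{1n}$ is the Euclidean inner product of $(z_1,\sqrt c)$ and $(z_n,\sqrt c)$, whose lengths are $\sqrt{q_1}$ and $\sqrt{q_n}$. This contradicts the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\ell$ be as in Proposition \ref{plane} and put $J=\{i:p_i\in\ell\}$. We claim that $J$ and the constants $b_i$ determine $\alpha$ and $\beta$, and hence all the $p_i$. Write $s_{ij}=b_i+b_j$. Taking $\psi(b)=b$ and $\psi(b)=b^2$ in \eqref{weak} gives
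$$\sum(b_ib_j+\alpha s_{ij}+2\beta)=0,\qquad \sum(b_ib_j+\alpha s_{ij}+2\beta)s_{ij}=0,$$
both sums being over the non-empty set of pairs $i,j\in J$ with $b_i\ne b_j$. If some $k\notin J$, then $\alpha=-b_k$, and the first equation determines $\beta$. Otherwise $s_{ij}$ is not constant on this set of pairs, because $B$ has at least three distinct eigenvalues. The matrix of the linear system for $(2\beta,\alpha)$ is then the Gram matrix of the independent functions $1$ and $s_{ij}$, so it is invertible. This proves the claim.

Now let the point of the manifold vary. By the claim, the unordered tuple $(p_1,\dots,p_n)$ takes only finitely many values. The continuous functions $\tr(A^\mu B^\tau)=\sum_ia_i^\mu b_i^\tau$, for integers $\mu,\tau\ge0$, are therefore constant. They determine the tuple, so it is constant too, and one line $\ell$ serves at every point.

Put $c=c(\ell)$ and $P=(\alpha B+\beta I-A)/c$. If $p_i\in\ell$, then $PE_i=0$. Otherwise $p_i=(-\alpha,-\beta)$, so that $PE_i=E_i$ and $BE_i=-\alpha E_i$. Thus $P\ne I$ is an orthogonal projection satisfying \eqref{relation}.
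\end{proof}

This completes the proof of Theorem \ref{th1}.

\begin{proof}[Proof of Corollary \ref{cor1}]
By M\"unzner's theorem \cite{Mu}, an isoparametric hypersurface of a sphere has $1,2,3,4$ or $6$ distinct principal curvatures. Forming the cone adds at most one, so $r\le7$. If $P\ne0$, then $\sqrt c\,V:M^n\to\Hy^m$ is a submersion with $m\ge1$, which is impossible for compact $M^n$. So in the compact case $P=0$, and $\sqrt c\,Y=(1,u)$ on all of $M^n$.
\end{proof}

\section{Laguerre invariants of hypersurfaces in $\R^{n+1}$}\label{sec:lag}

We use the classical model in which the oriented sphere with center $p$ and signed radius $t$ is the point $(p,t)$ of $\R^{n+2}_1$, with metric $|dp|^2-dt^2$ (cf.\ \cite[Chap.~3]{Ce1}). A point $x$ with a unit normal $\nu$ becomes the null line $\{(x+t\nu,t):t\in\R\}$. The Laguerre transformations are the affine isometries of $\R^{n+2}_1$, acting on null lines. Admitting dilations as well changes nothing below.

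Let $x:M^n\to\R^{n+1}$ be an umbilic-free hypersurface with unit normal $\nu$ and non-vanishing principal curvatures. Every parametrization $\xi+\R Y$ of its null lines has the form
\begin{equation}\label{lagframe}
Y=\rho(\nu,1),\qquad \xi=(x+h\nu,h)
\end{equation}
for functions $h$ and $\rho\ne0$. The next lemma is a form of the characterization in \cite[Section 5]{LQW}.

\begin{Lemma}\label{lagchar}
The hypersurface $x$ is Dupin with constant Laguerre curvatures if and only if $h$ and $\rho$ can be chosen so that $d\xi=-dY\circ B$ for a diagonalizable tensor $B$ with constant eigenvalues $b_i$. In that case one may take $\rho>0$ and all $b_i>0$.
\end{Lemma}

\begin{proof}
For a constant $b$, put $R=h+\rho b$, so that $\xi+bY=(x+R\nu,R)$. For a tangent vector $X\neq0$, the equation $X(\xi+bY)=0$ is equivalent to
$$X(R)=0,\qquad dx(X)=-R\,d\nu(X).$$
So the stated condition says that the radii of curvature are $R_i=h+\rho b_i$ and that each is constant in its own principal directions. Such a hypersurface is Dupin with constant Laguerre curvatures. Conversely, given these two properties, take $\rho=\max R_i-\min R_i$ and $h=\min R_i-\rho$. Then the $b_i=(R_i-h)/\rho$ are constants in $[1,2]$, and $B=\rho^{-1}(S^{-1}-hI)$ has the required property.
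\end{proof}

With this choice, $Y$ is a spacelike immersion of codimension two with metric $g=\rho^2\,d\nu\cdot d\nu$. Let $N$ be its null normal with $\la N,Y\ra=1$. The proof of Lemma \ref{structure} applies with the term in $\xi$ deleted from \eqref{sigma}. It shows that $dN=dY\circ A$, that $A$ and $B$ are commuting Codazzi tensors, and that the sectional curvatures in a common eigenbasis are
\begin{equation}\label{laggauss}
K_{ij}=a_i+a_j .
\end{equation}

\section{Dupin hypersurfaces with constant Laguerre curvatures}\label{sec:lagproof}

\subsection{Examples}\label{sec:example}

Let $\kappa$ be an invertible diagonal $n\times n$ matrix. The associated flat Laguerre isoparametric hypersurface \cite{CFT,LLW} is
\begin{equation}\label{flat}
x(v)=(\varphi,\ v-\varphi\,\kappa v),\qquad \varphi=\frac{v\cdot\kappa v}{1+|\kappa v|^2},\qquad v\in\R^n .
\end{equation}
(The sign is that of \cite[formula (1)]{CT}; it is misprinted in the arXiv version of \cite{LQW}.) In $\R^{n+2}_1=\R\times\R^n\times\R$ put
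\begin{equation}\label{flatframe}
Y=\Big(\frac{1-|\kappa v|^2}{2},-\kappa v,\frac{1+|\kappa v|^2}{2}\Big),\qquad
\xi=\Big(\frac{v\cdot\kappa v}{2},v,-\frac{v\cdot\kappa v}{2}\Big).
\end{equation}
Then $Y$ is null, $d\xi=-dY\circ\kappa^{-1}$, and $\xi+\varphi Y=(x,0)$. It follows that $\la d(x,0),Y\ra=0$, so the lines $\xi+\R Y$ are the null lines of \eqref{flat}.

\subsection{Proof of Theorem \ref{th2}}

The condition in Lemma \ref{lagchar} holds for \eqref{flatframe} and is preserved by Laguerre transformations, since these are affine. This proves the ``if'' part.

Conversely, suppose that the Laguerre curvatures are constant, and take $Y,\xi,N,A,B$ as in Section \ref{sec:lag}. By Lemma \ref{A2}, identity \eqref{weak} holds for the curvatures \eqref{laggauss}. On a line $a=\alpha b+\beta$ choose $\psi(b)=\alpha b^2+2\beta b$. Its difference quotient is exactly $K_{ij}$, so \eqref{weak} reads $\sum K_{ij}^2=0$. Hence $a_i+a_j=0$ whenever $b_i\ne b_j$. Since $r\ge3$, it follows that $A=0$.

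Thus $N$ is a constant null vector. After a Lorentz transformation $N=(1,0,-1)$, and the equations $\la Y,Y\ra=0$ and $\la Y,N\ra=1$ give
$$Y=\Big(\frac{1-|w|^2}{2},w,\frac{1+|w|^2}{2}\Big),\qquad g=|dw|^2,$$
for a map $w:M^n\to\R^n$. In the flat coordinates $w$, the Codazzi equation gives $\Delta B_{ij}=\partial_i\partial_j\tr B=0$. Therefore
$$0=\tfrac12\Delta|B|^2=|\nabla B|^2 .$$
So $B$ is a constant positive definite matrix, which we make diagonal by a rotation. Since $dY=(0,dw,0)-(w\cdot dw)N$, the equation $d\xi=-dY\circ B$ integrates, up to a translation, to
$$\xi=(0,-Bw,0)+\tfrac12(w\cdot Bw)N .$$
With $\kappa=B^{-1}$ and $v=-Bw$, these are the formulas \eqref{flatframe}. The proof is complete. \qed

\appendix

\section{Isoparametric tensors}\label{app}

Following \cite{LQW}, we call a Codazzi tensor with constant eigenvalues isoparametric. The first lemma below is classical and goes back to Cartan \cite{Ca}; see also \cite{Li}. The second is the identity along a line from \cite[Section 4]{LQW}, except that the eigenvalues of $A$ need not be constant.

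For a Codazzi tensor $T$ and an orthonormal basis $E_i$, the components $T_{ij,k}=g((\nabla_{E_k}T)E_i,E_j)$ are symmetric in all three indices. In this appendix $K_{ij}$ denotes the sectional curvature of $E_i\wedge E_j$.

\begin{Lemma}\label{A1}
Let $B$ be an isoparametric tensor, and let $E_i$ be an orthonormal basis at a point with $BE_i=b_iE_i$. Then $B_{ij,k}=0$ unless $b_i,b_j,b_k$ are distinct. In particular, $B$ is parallel if it has at most two distinct eigenvalues. If $b_i\ne b_j$, then
\begin{equation}\label{Acurv}
K_{ij}=\sum_{k:\ b_k\ne b_i,b_j}\frac{2B_{ij,k}^2}{(b_k-b_i)(b_k-b_j)} .
\end{equation}
\end{Lemma}

\begin{proof}
Extend the basis to a smooth local orthonormal eigenframe of $B$, and put $\omega_{ij}(X)=g(\nabla_XE_i,E_j)$. Then
$$B_{ij,k}=(b_i-b_j)\,\omega_{ij}(E_k),$$
and the first assertion follows by symmetry. Let $b_i\neq b_j$. All the $B_{ii,k}$ vanish identically, so covariant differentiation gives
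$$B_{ii,jj}=-2\sum_k\omega_{ik}(E_j)B_{ki,j}=\sum_{k:\ b_k\ne b_i,b_j}\frac{2B_{ij,k}^2}{b_k-b_i}.$$
The same holds with $i$ and $j$ exchanged. By the Codazzi equation and the Ricci identity,
$$B_{ii,jj}-B_{jj,ii}=B_{ij,ij}-B_{ij,ji}=(b_i-b_j)K_{ij},$$
and \eqref{Acurv} follows.
\end{proof}

\begin{Lemma}\label{A2}
Let $A$ be a Codazzi tensor commuting with an isoparametric tensor $B$. At a given point, let $E_i$ be a common orthonormal eigenbasis and put $p_i=(b_i,a_i)$. Then \eqref{curv} and \eqref{cartan}, and hence \eqref{weak}, hold at that point.
\end{Lemma}

\begin{proof}
Differentiating $AB=BA$ and evaluating at the point, we obtain
$$(a_i-a_j)B_{ij,k}=(b_i-b_j)A_{ij,k}.$$
If $B_{ij,k}\ne0$, then $b_i,b_j,b_k$ are distinct, and the lines $p_ip_j$ and $p_ip_k$ both have slope $A_{ij,k}/B_{ij,k}$. So $p_i,p_j,p_k$ are collinear, and \eqref{Acurv} reduces to \eqref{curv}. Substituting \eqref{curv} into the left side of \eqref{cartan} gives
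$$\sum_{j,k}\frac{2B_{ij,k}^2}{(b_j-b_i)(b_k-b_i)(b_k-b_j)},$$
summed over $p_j,p_k\in\ell$ with $b_i,b_j,b_k$ distinct. The summand is antisymmetric in $j$ and $k$, so the sum is zero.
\end{proof}

\end{document}
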